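\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathop{\rm Lip}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the non-smooth Abresch-Gromoll inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the excess estimates of Gigli and Mosconi on infinitesimally Hilbertian $CD(K,N)$ spaces, with the constants they state. It works directly with the energy, and uses no differential calculus on the space, no Poincar\'e inequality and no heat flow.
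\end{abstract}

\tableofcontents

\section*{Introduction}

Take a minimizing geodesic with endpoints $x_0,x_1$ and a point $x$. Let $h$ be the distance from $x$ to the geodesic and $l$ its distance to the nearer endpoint. In any metric space the excess
\[
E(x):=\sfd(x,x_0)+\sfd(x,x_1)-\sfd(x_0,x_1)
\]
is at most $2h$. Abresch and Gromoll \cite{AG} found that on a manifold with Ricci curvature at least $K\leq0$ and dimension at most $N$ there is an explicit bound
\begin{equation}\label{eq:intro}
E(x)\leq f_{K,N}(h,l)\qquad\text{for }h<l,
\end{equation}
whose right hand side is $o(h)$ as $h\downarrow0$.

Gigli and Mosconi \cite{GM} extended \eqref{eq:intro}, and its variant due to Cheeger and Colding \cite{CC}, to the $CD(K,N)$ spaces of Lott-Villani \cite{LV} and Sturm \cite{St} whose energy is a quadratic form. Their proof rebuilds the smooth tools, following \cite{Gi}. They construct a pointwise product $\nabla f\cdot\nabla g$ and a measure-valued Laplacian, each with its calculus rules. They obtain the Laplacian comparison by differentiating an entropy along Wasserstein geodesics, using Cheeger's identification of the minimal weak upper gradient \cite{Ch}. The maximum principle then comes from the Poincar\'e inequality. Later, Cavalletti and Mondino \cite{CM} gave another proof of the Laplacian comparison, by disintegrating the measure along transport rays. Mondino and Naber \cite{MN} combined the comparison with the heat flow to get an integral excess estimate, which implies a version of \eqref{eq:intro}.

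\bigskip

The purpose of this note is to show that none of these constructions is needed. We replace them by three short steps.
\begin{itemize}
\item[1)] The $CD(K,N)$ inequality, with a Dirac mass at one end, controls how the integral of a function changes when the space is contracted towards a point (Lemma \ref{le:contr}).
\item[2)] By Fatou's lemma, this bounds the energy that can be saved by raising an increasing radial function (Lemma \ref{le:radial}). This is a weak form of the Laplacian comparison.
\item[3)] The energy is quadratic, so these bounds can be added. Since truncation does not increase the energy, sums of increasing radial functions satisfy a second derivative test at each local minimum (Proposition \ref{prop:test}).
\end{itemize}
Both excess estimates then follow from the test, applied at one point. Two background facts are quoted: $CD(K,N)$ spaces are proper and geodesic, and the usual definitions of the energy agree. The second has nothing to do with curvature and only serves to match our hypothesis with that of \cite{GM}.

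One constant needs more. For $N=2$ the radial barrier gives the formula of \cite[Theorem 3.3]{GM} with $2D$ in place of the parameter $D$ printed there. To get the printed formula we show in Section \ref{se:two} that, when $N=2$, the same test implies triangle comparison. That section is used only to remove this factor $2$. When the measure is $\mathcal H^2$, triangle comparison is a theorem of Lytchak and Stadler \cite{LS}, proved by uniformization; see also \cite{LS2} for related work on metric surfaces. Our argument is independent of these papers.

Several ideas are borrowed. The barrier is that of \cite{AG}. Kuwae and Shioya \cite{KS} derive the Laplacian comparison on Alexandrov spaces by differentiating a measure contraction inequality. The use of Young's inequality in step (2) is the comparison of horizontal and vertical derivatives of \cite{AGSd,Gi,GM}, and truncation is the standard route to the weak maximum principle, also taken in \cite{GM}. Reading a Laplacian bound at an extremum point goes back to Calabi \cite{Ca}; see \cite{GMS} for the non-smooth theory. What makes the present proof short is that step (2) is done pointwise, for Lipschitz competitors, before the energy is relaxed. It is also done for all radial profiles at once, so that no chain rule is required.

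Section \ref{se:prel} fixes the definitions, Section \ref{se:test} proves the test, and Section \ref{se:excess} contains the two excess estimates.

\section{Preliminaries}\label{se:prel}

\subsection{Metric measure spaces and energy}

We work with a complete separable metric space $(X,\sfd)$ and a Borel measure $\mm$ that is finite on bounded sets and has full support. (If the support is smaller, $X$ is to be replaced by it.) Geodesics are minimizing and parametrized on $[0,1]$ with constant speed. We write $\sfd_z:=\sfd(z,\cdot)$, and $B_r(z)$, $\overline B_r(z)$ for open and closed balls. The slope of a Lipschitz function $g$ is
\[
|Dg|(x):=\limsup_{y\to x}\frac{|g(y)-g(x)|}{\sfd(x,y)},
\]
set to $0$ at isolated points. The \emph{energy} of $f\in L^2(\mm)$ is
\begin{equation}\label{eq:energy}
Q(f):=\inf\Big\{\liminf_{n\to\infty}\int|Dg_n|^2\,\d\mm\ :\ g_n\in L^2(\mm)\text{ Lipschitz},\ g_n\to f\text{ in }L^2(\mm)\Big\}.
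\end{equation}
Taking $g_n=f$ shows that $Q(f)\leq\int|Df|^2\,\d\mm$ for Lipschitz $f$. Replacing $g_n$ by $\max\{g_n,\lambda\}$, whose slope is not larger, shows that
\begin{equation}\label{eq:trunc}
Q(\max\{f,\lambda\})\leq Q(f)\qquad\text{for every constant }\lambda\leq0.
\end{equation}

\begin{definition}[Infinitesimal Hilbertianity]\label{def:hilb}
The space $(X,\sfd,\mm)$ is infinitesimally Hilbertian if $Q$ satisfies the parallelogram identity on $\{Q<\infty\}$. In this case $Q(\cdot,\cdot)$ denotes the symmetric bilinear form with $Q(f,f)=Q(f)$.
\end{definition}

In \cite{GM} the parallelogram identity is imposed on $\int|Df|_w^2\,\d\mm$, where $|Df|_w$ is the minimal weak upper gradient defined by test plans. This is the same functional. Indeed, on any space as above, $f\in L^2(\mm)$ has a weak upper gradient in $L^2(\mm)$ if and only if $Q(f)<\infty$, and then $Q(f)=\int|Df|_w^2\,\d\mm$ (\cite[Section 6]{AGSi}, \cite{AGSr}; see also \cite{AILP}). So the spaces of \cite{GM} satisfy Definition \ref{def:hilb}. Weak upper gradients will not appear again.

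\subsection{Curvature-Dimension bounds}

Fix $K\leq0$ and $N\in(1,\infty)$. Let
\[
s(r):=\begin{cases}
r&\text{if }K=0,\\
\sqrt{\frac{N-1}{-K}}\sinh\Big(r\sqrt{\frac{-K}{N-1}}\Big)&\text{if }K<0,
\end{cases}
\qquad\qquad c(r):=(N-1)\frac{s'(r)}{s(r)}.
\]
On $(0,\infty)$ the function $c$ is positive and strictly decreasing, while $s(r)/r$ is nondecreasing and at least $1$. For a function $\psi$ of one real variable we put
\[
L\psi:=\psi''+c\,\psi'=\frac{(s^{N-1}\psi')'}{s^{N-1}}.
\]
The $N$-th power of the distortion coefficient $\tau_{K,N}^{(1-t)}(r)$ is
\[
J_t(r):=(1-t)\Big(\frac{s((1-t)r)}{s(r)}\Big)^{N-1},\qquad J_t(0):=(1-t)^N.
\]

A $CD(K,N)$ space is proper and geodesic \cite{St}. Apart from this we use only the defining inequality, as written in \cite[Definition 1.4]{GM}, when the final measure is a Dirac mass. It says the following. Given $z\in X$ and a probability measure $\rho\,\mm$ with bounded support, there is a random geodesic $\gamma$ such that $\gamma_0$ has law $\rho\,\mm$, $\gamma_1=z$, and
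\begin{equation}\label{eq:cd}
\int\rho_t^{1-\frac1N}\,\d\mm\geq\int J_t(\sfd_z)^{\frac1N}\rho^{1-\frac1N}\,\d\mm\qquad\forall t\in(0,1).
\end{equation}
Here $\rho_t$ is the density of the absolutely continuous part of the law of $\gamma_t$.

\section{A second derivative test}\label{se:test}

From now on $(X,\sfd,\mm)$ is an infinitesimally Hilbertian $CD(K,N)$ space with $K\leq 0$ and $N\in(1,\infty)$.

\subsection{Contraction towards a point}

Fix $z\in X$. For $t\in(0,1)$ and continuous $w:X\to\R$ set
\[
Z_t(x):=\big\{y:\ \sfd(x,y)=t\,\sfd_z(x),\ \ \sfd_z(y)=(1-t)\sfd_z(x)\big\},\qquad w_t(x):=\min_{Z_t(x)}w.
\]
Since $X$ is proper and geodesic, $Z_t(x)$ is nonempty and compact, and $w_t$ is lower semicontinuous.

\begin{lemma}[Contraction]\label{le:contr}
If $w\geq0$ is continuous with bounded support, then
\[
\int w_t\,J_t(\sfd_z)\,\d\mm\leq\int w\,\d\mm.
\]
\end{lemma}

\begin{proof}
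For $a>0$ the set $A:=\{w_t>a\}$ is bounded. Put $M:=\int_AJ_t(\sfd_z)\,\d\mm$. If $M>0$, apply \eqref{eq:cd} to $\rho:=M^{-1}J_t(\sfd_z)\mathbf 1_A$. The right hand side equals $M^{1/N}$. Almost surely $\gamma_t\in Z_t(\gamma_0)\subset\{w>a\}$, so by H\"older's inequality the left hand side is at most $\mm(\{w>a\})^{1/N}$. In all cases, then,
\[
\int_{\{w_t>a\}}J_t(\sfd_z)\,\d\mm\leq\mm(\{w>a\}).
\]
Now integrate over $a\in(0,\infty)$.
\end{proof}

\subsection{The energy of radial functions}

By a \emph{profile} we mean a smooth nondecreasing function $\psi:[0,\infty)\to(-\infty,0]$ which is constant near $0$ and vanishes near $\infty$. Then $\psi(\sfd_z)$ is Lipschitz with bounded support.

\begin{lemma}[Radial comparison]\label{le:radial}
Let $\psi$ be a profile and $z\in X$. For every Lipschitz $u\geq0$ with bounded support,
\begin{equation}\label{eq:radial}
Q\big(\psi(\sfd_z),u\big)\geq-\int u\,L\psi(\sfd_z)\,\d\mm.
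\end{equation}
\end{lemma}

\begin{proof}
Write $r:=\sfd_z$ and $f:=\psi(r)$. We first show that every Lipschitz $g:X\to\R$ satisfies
\begin{equation}\label{eq:calib}
\int|Dg|^2\,\d\mm\geq\int_{\{g>f\}}\psi'(r)^2\,\d\mm-2\int(g-f)^+L\psi(r)\,\d\mm.
\end{equation}
For $t\in[0,\frac12]$ let
\[
b_t:=\frac{(s^{N-1}\psi')((1-t)r)}{r\,s^{N-1}(r)},\qquad\text{so that}\qquad b_0=\frac{\psi'(r)}r\geq 0,\qquad\partial_tb_t\big|_{t=0}=-L\psi(r).
\]
This is a smooth function of $(t,r)$ which vanishes for $r$ outside a compact subset of $(0,\infty)$. Put $v:=(g-f)^+$ and $w:=b_0v$. Since $r$ is constant on each $Z_t(x)$, we have $w_tJ_t(r)=b_tv_t$. Lemma \ref{le:contr} therefore gives
\begin{equation}\label{eq:quot}
0\leq\int\Big(b_0\,\frac{v-v_t}t+\frac{b_0-b_t}t\,v_t\Big)\,\d\mm.
\end{equation}
As $|v-v_t|\leq tr\Lip(v)$, the integrands are uniformly bounded and supported in a fixed bounded set, and the second term tends to $v\,L\psi(r)$ as $t\downarrow0$.

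The first term is nonpositive where $v=0$. At a point $x$ with $g(x)>f(x)$ we have
\[
v(x)-v(y)\leq g(x)-g(y)-\big(\psi(r)-\psi((1-t)r)\big)\qquad\forall y\in Z_t(x),
\]
where $r=r(x)$ and $\sfd(x,y)=tr$. Hence, at such a point,
\[
\limsup_{t\downarrow0}\,b_0\,\frac{v-v_t}t\leq\psi'(r)\big(|Dg|-\psi'(r)\big)\leq\frac{|Dg|^2-\psi'(r)^2}2.
\]
Fatou's lemma in \eqref{eq:quot} now yields \eqref{eq:calib}.

Next let $g_n\to f+u$ in $L^2(\mm)$ with $g_n$ Lipschitz, fix $\delta>0$, and use \eqref{eq:calib} for $g=g_n+\delta$. Because $u\geq0$,
\[
\mm(\{g_n+\delta\leq f\})\to0\qquad\text{and}\qquad\big|(g_n+\delta-f)^+-(u+\delta)\big|\leq|g_n-f-u|.
\]
Letting $n\to\infty$ and then $\delta\downarrow0$, we get from \eqref{eq:energy}
\[
Q(f+u)\geq\int\psi'(r)^2\,\d\mm-2\int u\,L\psi(r)\,\d\mm\geq Q(f)-2\int u\,L\psi(r)\,\d\mm.
\]
The last step uses $|Df|\leq\psi'(r)$. Replace $u$ by $\eps u$, expand the left hand side and let $\eps\downarrow0$ to obtain \eqref{eq:radial}.
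\end{proof}

\subsection{Proof of the test}

\begin{proposition}[Second derivative test]\label{prop:test}
Let $x,z_1,\dots,z_n\in X$ with $r_i:=\sfd(x,z_i)>0$. Let $\psi_i$ be smooth near $r_i$, with $\psi_i'(r_i)>0$. If $G:=\sum_{i=1}^n\psi_i(\sfd_{z_i})$ has a local minimum at $x$, then
\[
\sum_{i=1}^nL\psi_i(r_i)\geq0.
\]
\end{proposition}

\begin{proof}
Multiplying $\psi_i'$ by a cut-off and integrating back from $\infty$ changes $\psi_i$ near $r_i$ only by a constant. So we may assume that each $\psi_i$ is a profile. Suppose the conclusion fails. Choose $\delta>0$ such that $G\geq G(x)$ and $\sum_{i=1}^nL\psi_i(\sfd_{z_i})<0$ on $B_{2\delta}(x)$.

We make the minimum global by adding one more term. Let $z_0:=x$ and $M>\sup|G|$. Take a profile $\psi_0$ which equals $-M$ exactly on $[0,\delta]$ and vanishes on $[2\delta,\infty)$, and put
\[
F:=\sum_{i=0}^n\psi_i(\sfd_{z_i}),\qquad\kappa:=\sum_{i=0}^nL\psi_i(\sfd_{z_i}).
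\]
Then $\min F=F(x)<0$, and all minimum points of $F$ lie in $\overline B_\delta(x)$, where $\kappa<0$. By compactness there is $\lambda\in(\min F,0)$ such that $\kappa<0$ on $\{F\leq\lambda\}$.

Let $u:=(\lambda-F)^+$, which is positive near $x$. Summing \eqref{eq:radial} over $i$ gives
\[
Q(F,u)\geq-\int u\,\kappa\,\d\mm>0,
\]
and therefore $Q(F+u)>Q(F)$. Since $F+u=\max\{F,\lambda\}$, this contradicts \eqref{eq:trunc}.
\end{proof}

\subsection{Triangle comparison when $N=2$}\label{se:two}

The next result is needed only to gain a factor $2$ in the last line of \eqref{eq:AG}. It is the Kirszbraun form of triangle comparison, for which see \cite[Theorem 3.1]{AKP}. Let $(\HH_k,\tilde\sfd)$ be the hyperbolic plane of curvature $-k^2$.

\begin{proposition}[Triangle comparison]\label{prop:tri}
Let $N=2$ and $k>\sqrt{-K}$. Let $z_1,z_2,z_3\in X$ be distinct, and let $\tilde z_1,\tilde z_2,\tilde z_3\in\HH_k$ have the same mutual distances. Then for each $y\in X$ there is $\tilde y\in\HH_k$ with $\tilde\sfd(\tilde y,\tilde z_i)\leq\sfd(y,z_i)$ for $i=1,2,3$.
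\end{proposition}

\begin{proof}
Choose points $\tilde z_i^t$, continuous in $t\in[0,1]$, with $\tilde z_i^1=\tilde z_i$ and $\tilde\sfd(\tilde z_i^t,\tilde z_j^t)=t\,\sfd(z_i,z_j)$. Put
\[
C_t(y):=\big\{\tilde y\in\HH_k:\ \tilde\sfd(\tilde y,\tilde z_i^t)\leq\sfd(y,z_i)\text{ for }i=1,2,3\big\}.
\]
The set of $t$ for which every $C_t(y)$ is nonempty is closed and contains $0$. Let $t$ be its maximum, and suppose that $t<1$.

\smallskip\noindent{\bf Step 1: a contact point.}
Take $1>t_n\downarrow t$ and $y_n$ with $C_{t_n}(y_n)=\emptyset$. We have $\tilde z_i^{t_n}\in C_{t_n}(y)$ whenever $\sfd(y,z_j)\geq t_1\sfd(z_i,z_j)$ for all $j$. This holds for $y$ near $z_i$, and for $y$ outside a bounded set. Hence a subsequence of $(y_n)$ converges to a point $x$ with $r_i:=\sfd(x,z_i)>0$ for all $i$.

Write $\tilde r_i:=\tilde\sfd(\tilde z_i^t,\cdot)$. No point satisfies $\tilde r_i<r_i$ for all three $i$, since it would belong to $C_{t_n}(y_n)$ for some large $n$. Balls in $\HH_k$ are strictly convex, so $C_t(x)$ is a single point $\tilde x$.

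Consider the unit vectors $e_i:=\nabla\tilde r_i(\tilde x)$, for those $i$ with $\tilde r_i(\tilde x)=r_i$. No direction decreases all these $\tilde r_i$, so $0$ is in the convex hull of the $e_i$. No two are opposite, because $e_i=-e_j$ would give $t\,\sfd(z_i,z_j)=r_i+r_j\geq\sfd(z_i,z_j)$. It follows that all three indices occur, that $\sum_i\lambda_ie_i=0$ with all $\lambda_i>0$, and that no two $e_i$ are parallel. In particular the tensors $e_i\otimes e_i$ form a basis of the symmetric $2$-tensors on the plane $T_{\tilde x}\HH_k$.

\smallskip\noindent{\bf Step 2: the test.}
Given $\eps>0$, we can thus choose $\mu_i\in\R$ with
\begin{equation}\label{eq:hess}
\sum_i\big(\lambda_i\,{\rm Hess}\,\tilde r_i(\tilde x)+\mu_i\,e_i\otimes e_i\big)=\eps\,{\rm Id}.
\end{equation}
Let $\psi_i(r):=\lambda_i(r-r_i)+\frac{\mu_i}2(r-r_i)^2$. At $\tilde x$ the function $\sum_i\psi_i(\tilde r_i)$ has value $0$, gradient $0$ and Hessian \eqref{eq:hess}, so it is nonnegative nearby. For $y\in X$ pick $\tilde y\in C_t(y)$. As $y\to x$ we have $\tilde y\to\tilde x$, because $C_t(x)=\{\tilde x\}$. Since $\psi_i$ increases near $r_i$,
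\[
\sum_i\psi_i(\sfd(y,z_i))\geq\sum_i\psi_i(\tilde r_i(\tilde y))\geq0\qquad\text{for $y$ near $x$},
\]
with equality at $y=x$. Proposition \ref{prop:test} and the trace of \eqref{eq:hess} give
\[
0\leq\sum_i\big(\mu_i+\lambda_ic(r_i)\big)=2\eps-\sum_i\lambda_i\big(k\coth(kr_i)-c(r_i)\big).
\]
The last sum does not depend on $\eps$, and it is positive because $N=2$ and $k>\sqrt{-K}$. For small $\eps$ this is a contradiction.
\end{proof}

\section{Excess estimates}\label{se:excess}

We now prove the two estimates of \cite{GM}: Theorem \ref{thm:AG} is their Theorem 3.3, and Theorem \ref{thm:CC} contains their Theorem 3.4.

Fix a geodesic $\gamma$ from $x_0$ to $x_1$ and set
\[
E:=\sfd_{x_0}+\sfd_{x_1}-\sfd(x_0,x_1),\qquad h(x):=\min_{t\in[0,1]}\sfd(x,\gamma_t),\qquad l:=\min\{\sfd_{x_0},\sfd_{x_1}\}.
\]
The function $E$ is nonnegative, $2$-Lipschitz and zero on $\gamma$. For $0<r\leq R$ define
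\[
\phi_R(r):=\int_r^R\!\!\int_\xi^R\Big(\frac{s(\eta)}{s(\xi)}\Big)^{N-1}\d\eta\,\d\xi.
\]
Then $s^{N-1}(r)\phi_R'(r)=-\int_r^Rs^{N-1}$, so $\phi_R'<0$ and $L\phi_R=1$ on $(0,R)$. Also $\phi_R(R)=0$. From $1\leq\frac{s(\eta)}{s(\xi)}\leq\frac{s(R)}R\frac\eta\xi$ we get
\begin{equation}\label{eq:phi}
\frac{(R-r)^2}2\leq\phi_R(r)\leq\frac1N\Big(\frac{s(R)}R\Big)^{N-1}\int_r^R\big(R^N\xi^{1-N}-\xi\big)\,\d\xi.
\end{equation}

\begin{proposition}\label{prop:barrier}
Let $\bar x\in X$, $0<\theta\leq r<R<l(\bar x)$ and $a>2c(l(\bar x)-R)$. If $E(p)<a\phi_R(r)$ for some $p\in\overline B_r(\bar x)$, then
\[
E(\bar x)\leq2\theta+a\phi_R(\theta).
\]
\end{proposition}

\begin{proof}
Let $y$ minimize $E-a\phi_R(\max\{\sfd_{\bar x},\theta\})$ on $\overline B_R(\bar x)$. This function is negative at $p$ and nonnegative where $\sfd_{\bar x}=R$. So the minimum is negative and $\sfd(\bar x,y)<R$.

If $\sfd(\bar x,y)>\theta$, then $y$ is a local minimum of $\sfd_{x_0}+\sfd_{x_1}-a\phi_R(\sfd_{\bar x})$, and Proposition \ref{prop:test} gives
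\[
0\leq c(\sfd(y,x_0))+c(\sfd(y,x_1))-a\leq2c(l(\bar x)-R)-a<0.
\]
Hence $\sfd(\bar x,y)\leq\theta$, and $E(\bar x)\leq2\theta+E(y)<2\theta+a\phi_R(\theta)$.
\end{proof}

Since $E=0$ where $h=0$, we leave such points out of the next statement.

\begin{theorem}\label{thm:AG}
Let $(X,\sfd,\mm)$ be an infinitesimally Hilbertian $CD(K,N)$ space with $K\leq0$ and $1<N<\infty$. Let $\bar x\in X$, write $h=h(\bar x)$ and $l=l(\bar x)$, and assume $0<h<l$. With
\[
D:=\Big(\frac{s(h)}h\Big)^{N-1}\frac{c(l-h)}N
\]
we have
\begin{equation}\label{eq:AG}
E(\bar x)\leq
\begin{cases}
2\,\dfrac{N-1}{N-2}\,\big(Dh^N\big)^{\frac1{N-1}}&\text{if }N>2,\\[3mm]
\dfrac N{2-N}\,Dh^2&\text{if }1<N<2,\\[3mm]
Dh^2\Big(\dfrac1{1+\sqrt{1+D^2h^2}}+\log\dfrac{1+\sqrt{1+D^2h^2}}{Dh}\Big)&\text{if }N=2.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $p$ be a point of $\gamma$ nearest to $\bar x$, so that $E(p)=0$. Apply Proposition \ref{prop:barrier} with $r=h$, and let $R\downarrow h$ and $a\downarrow2c(l-h)$. By \eqref{eq:phi},
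\begin{equation}\label{eq:family}
E(\bar x)\leq2\theta+2D\int_\theta^h\big(h^N\xi^{1-N}-\xi\big)\,\d\xi\qquad\forall\theta\in(0,h].
\end{equation}

\smallskip\noindent{\bf Case $N>2$.}
Put $\theta:=(Dh^N)^{1/(N-1)}$. If $\theta\leq h$, then \eqref{eq:family} gives
\[
E(\bar x)\leq2\theta+\frac{2Dh^N\theta^{2-N}}{N-2}=2\,\frac{N-1}{N-2}\,\theta.
\]
If $\theta>h$, then already $E(\bar x)\leq2h<2\theta$.

\smallskip\noindent{\bf Case $N<2$.}
Let $\theta\downarrow0$ in \eqref{eq:family}.

\smallskip\noindent{\bf Case $N=2$.}
Write $q(\xi):=h^2/\xi-\xi$. The number $\theta:=Dh^2/(1+\sqrt{1+D^2h^2})$ lies in $(0,h)$ and solves $D(h^2-\theta^2)=2\theta$. Hence the last line of \eqref{eq:AG} equals
\begin{equation}\label{eq:two}
\theta+Dh^2\log\frac h\theta=2\theta+D\int_\theta^hq.
\end{equation}
The same computation shows that \eqref{eq:family} gives the claim with $2D$ in place of $D$. It remains to remove the factor $2$. Put $e:=E(\bar x)/2$. We may assume $e>\theta$, since otherwise $E(\bar x)$ is at most \eqref{eq:two}.

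For $k>\sqrt{-K}$ apply Proposition \ref{prop:tri} to the triple $x_0,x_1,\bar x$ and the point $p$. By the triangle inequality $\tilde p$ lies on the side $[\tilde x_0\tilde x_1]$, so the third vertex has distance $\tilde h\leq h$ from this side. Since $h<l$, that distance is not attained at an endpoint. The comparison triangle therefore splits into two right triangles, with legs $\tilde h,b_i$ and hypotenuses $\sfd(\bar x,x_i)$, where $b_0+b_1=\sfd(x_0,x_1)$ and $b_i\geq l-h$. For one of them $\sfd(\bar x,x_i)\geq b_i+e$, and the hyperbolic Pythagorean theorem gives $\cosh(k(b_i+e))\leq\cosh(kb_i)\cosh(kh)$. Thus $e<h$ and
\[
ke\tanh(k(l-h))\leq\sinh(ke)\tanh(kb_i)\leq\cosh(kh)-\cosh(ke)\leq\frac{k\sinh(kh)}{2h}\,(h^2-e^2).
\]
Divide by $k\tanh(k(l-h))$ and let $k\downarrow\sqrt{-K}$. We obtain $e\leq D(h^2-e^2)$, that is, $Dq(e)\geq1$.

The function $q$ is convex, positive on $(0,h)$ and negative on $(h,\infty)$. By Jensen's inequality,
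\[
D\int_\theta^hq\geq D\int_\theta^{2e-\theta}q\geq2(e-\theta)\,Dq(e)\geq2(e-\theta).
\]
So $E(\bar x)=2e$ is at most \eqref{eq:two}.
\end{proof}

In the second estimate the excess is not required to vanish at $p$.

\begin{theorem}\label{thm:CC}
For $1<N<\infty$ and $\alpha>0$ there is $C=C(N,\alpha)$ with the following property. Let $(X,\sfd,\mm)$ be an infinitesimally Hilbertian $CD(K,N)$ space with $K\leq0$. Let $p\in X$ and $R>0$ satisfy $l(p)>3R$ and $KR^2\geq-\alpha$. Then, with $e:=E(p)$ and $\bar c:=c(l(p)-3R)$,
\[
\sup_{B_R(p)}E\leq C\cdot
\begin{cases}
e+(eR^{N-2})^{\frac1{N-1}}+(\bar cR^N)^{\frac1{N-1}}&\text{if }N>2,\\[1mm]
e\log\big(2+\frac Re\big)+\bar cR^2\log\big(2+\frac1{\bar cR}\big)&\text{if }N=2,\\[1mm]
e+\bar cR^2&\text{if }1<N<2,
\end{cases}
\]
where $e\log(2+R/e)$ is read as $0$ if $e=0$.
\end{theorem}

The statement in \cite{GM} has a further term $\sqrt{eR}$ on the right and assumes that $\bar cR$ is small. Neither is needed here.

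\begin{proof}
Let $\bar x\in B_R(p)$, $b:=e+\bar cR^2$ and $a:=2b/R^2$. Since $l(\bar x)-2R>l(p)-3R>0$, we have $a\geq2\bar c>2c(l(\bar x)-2R)$. By \eqref{eq:phi} we also have $a\phi_{2R}(R)\geq b>E(p)$. So Proposition \ref{prop:barrier} applies with the radii $R<2R$. As $s(2R)/(2R)$ is bounded in terms of $N$ and $\alpha$, \eqref{eq:phi} gives
\[
E(\bar x)\leq2\theta+CbR^{N-2}\int_\theta^{2R}\xi^{1-N}\,\d\xi\qquad\forall\theta\in(0,R].
\]

If $N<2$, let $\theta\downarrow0$ to get $E(\bar x)\leq Cb$.

If $N=2$, take $\theta=\min\{b,R\}$ to get $E(\bar x)\leq Cb\log(2+R/b)$. The claim follows because $b=e+\bar cR^2$ is at least each of its two summands.

If $N>2$, put $\theta:=(bR^{N-2})^{1/(N-1)}$. When $\theta\leq R$ we get $E(\bar x)\leq C\theta$. Otherwise $E(\bar x)\leq e+2R\leq e+2\theta$. The claim follows from the subadditivity of $t\mapsto t^{1/(N-1)}$.
\end{proof}

\end{document}
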